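\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{palatino}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\dv}{{\rm div}}
\newcommand{\fm}{\mathfrak{m}}
\def\d{\partial}

\begin{document}
\title{Multi-flat $F$-manifolds in any dimension and the first Painlev\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arsie and Lorenzoni attached a connection to each power of the Euler vector field of a flat $F$-manifold and asked how many of these connections can be flat. We answer this question in every dimension, with no assumption on the product. The set of flat powers is $\{0\}$, $\{0,1\}$, $\{0,1,2\}$ or $\Z$, and for a bi-flat $F$-manifold two explicit vector fields decide which case occurs.

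In the regular case we reduce tri-flatness to one matrix equation at one point, which we solve for semisimple products. We also find all regular $F$-manifolds with four or more compatible flat structures. They are products of explicit rational models, and a Jordan block of size $m$ contributes exactly $\lfloor 2m/3\rfloor$ parameters.

We then turn to Painlev\'e transcendents. We list the non-regular bi-flat $F$-manifolds of dimension three and find that they involve no further Painlev\'e equation. Finally we show that every solution of P$_I$, the one equation missing from the known correspondence, comes from a regular bi-flat $F$-manifold of dimension seven.
\end{abstract}

\tableofcontents

\section{Introduction}
The $F$-manifolds of Hertling and Manin \cite{HM} retain from Frobenius manifolds the product on the tangent bundle. Manin \cite{Ma} observed that much of the theory, including Dubrovin's duality, needs a flat connection but no metric. We begin with the definitions. All manifolds are complex and connected, and all data are holomorphic.

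\begin{defi}
A flat $F$-manifold $(M,\circ,\nabla,e)$ carries a commutative associative product $X\circ Y=c(X,Y)$ on $TM$ with unit $e$, and a flat torsionless connection $\nabla$ such that $\nabla e=0$ and $(\nabla_Xc)(Y,Z)$ is symmetric in $X,Y,Z$. A vector field $E$ is an Euler vector field if $\Lie_Ec=c$.
\end{defi}

We write $C_X=X\circ$, $L=C_E$ and $\mu=\nabla E$, and we denote by $E^l$ the powers of $E$ for the product. We take $E$ invertible, which can be arranged locally by adding a constant multiple of $e$. The manifold is \emph{regular} if $L$ has one Jordan block for each eigenvalue \cite{DH}. Equivalently, $e,E,\dots,E^{n-1}$ is a frame, where $n=\dim M$.

\begin{defi}[\cite{AL}]
A flat $F$-manifold with Euler vector field is $N$-flat if there are flat torsionless connections $\nabla^{(l)}$, $0\le l<N$, with the following properties: $\nabla^{(l)}E^l=0$; the connection $\nabla^{(l)}$ is compatible with the product $E^{-l}\circ X\circ Y$; and it is almost hydrodynamically equivalent to $\nabla$, that is, $(d_{\nabla^{(l)}}-d_\nabla)(C_Z)=0$ for all $Z$.
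\end{defi}

For $N=2,3$ one speaks of bi-flat and tri-flat $F$-manifolds. The three listed properties determine $\nabla^{(l)}$ for every $l\in\Z$, so the only question is which of these connections are flat. We call $M$ \emph{infinitely flat} if all of them are.

Arsie and Lorenzoni \cite{AL} showed that a semisimple product does not in general admit four flat structures. They computed semisimple tri-flat structures in dimension three and a special family in dimension four. For a single Jordan block in dimension three they discovered an infinitely flat family with two parameters, and they found that in this case four flat structures imply infinitely many. Later work on the non-semisimple case has produced bi-flat examples of all Jordan types \cite{LP} and a description of the eventual identities \cite{PS}. We know of no classification of multi-flat structures beyond \cite{AL}.

The paper \cite{AL} also relates regular bi-flat $F$-manifolds of dimension three to P$_{VI}$, P$_V$ and P$_{IV}$; for P$_{VI}$ see also \cite{L,KMS}. It asks whether the remaining Painlev\'e equations occur, possibly on non-regular manifolds. Kawakami and Mano \cite{KM} obtained P$_{III}$ and P$_{II}$ in dimension four. They could not treat P$_I$, because the generalized Okubo system that they attach to it is not regular.

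Our results are expressed through the two vector fields
\begin{equation}\label{K}
K_1=\mu E-E,\qquad K_2=\mu E^2-2E\circ\mu E+E^2 .
\end{equation}
\begin{enumerate}
\item In any dimension and for any product, the set of $l$ for which $\nabla^{(l)}$ is flat is $\{0\}$, $\{0,1\}$, $\{0,1,2\}$ or $\Z$. A bi-flat $F$-manifold is tri-flat exactly when $K_1$ preserves the product, and infinitely flat exactly when both $K_1$ and $K_2$ do (Theorems \ref{four} and \ref{crit}).
\item On a regular manifold, tri-flatness is a matrix equation at a single point. In the semisimple case it reads $\mu^2=\mu$, $\mu E=E$ (Theorem \ref{tri}).
\item Every regular $4$-flat $F$-manifold is locally a product of explicit models, one for each Jordan block. For a block of size $m$ the models depend on $\lfloor 2m/3\rfloor$ parameters (Theorem \ref{class}). The results of \cite{AL} on four flat structures are the cases of blocks of size one and of a single block of size three.
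\item A nowhere regular bi-flat $F$-manifold of dimension three belongs, near a generic point, to one of four explicit families (Theorem \ref{nonreg}).
\item Every solution of P$_I$ comes from a regular bi-flat $F$-manifold of dimension seven (Theorem \ref{PI}).
\end{enumerate}
For non-regular manifolds of dimension greater than three we obtain the criterion in item 1, but no normal forms. Remark \ref{sharp} shows that arbitrary functions occur there.

In Section 2 we prove the flatness criteria. Sections 3 and 4 treat three and four flat structures. Section 5 is devoted to the non-regular case in dimension three and Section 6 to P$_I$. The Appendix contains the initial value theorem used in Sections 3, 4 and 6. Section numbers in \cite{AL} refer to the arXiv version.

\section{Flatness conditions}
\subsection{Eventual identities and their connections}
For a vector field $W$ on a flat $F$-manifold we have $(\Lie_W\nabla)(X,\cdot)=\nabla_X(\nabla W)$. The symmetry of $\nabla c$ gives
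\begin{equation}\label{liec}
(\Lie_Wc)(X,\cdot)=\nabla_XC_W-[\nabla W,C_X].
\end{equation}
In particular $E$ is an Euler vector field if and only if
\begin{equation}\label{euler}
\nabla_XL=C_X+[\mu,C_X],
\end{equation}
and then $\mu e=[e,E]=e$.

For a symmetric $(1,2)$-tensor $T$ put
$$T^\flat(X,Y)=T(X,Y)-T(e,X\circ Y).$$
Thus $T^\flat=0$ if and only if $T(X,Y)=A(X\circ Y)$ for some endomorphism $A$. We call $W$ a \emph{weak eventual identity} if $(\Lie_Wc)^\flat=0$, that is, if $(\Lie_Wc)(X,Y)=[e,W]\circ X\circ Y$. By \cite{DS} the invertible ones are Manin's eventual identities. The next lemma collects facts which are essentially contained in \cite{DS,HM}.

\begin{lemma}\label{weak}
Weak eventual identities are closed under constant linear combinations, products and inversion. For such a field $W$ and $j\in\Z$,
\begin{equation}\label{WE}
[W,E^j]=jE^{j-1}\circ[W,E]+(j-1)E^j\circ[e,W].
\end{equation}
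In particular $[E^i,E^j]=(j-i)E^{i+j-1}$.
\end{lemma}
\begin{proof}
By \eqref{liec}, a weak eventual identity satisfies
\begin{equation}\label{ab}
\nabla_XC_W=[a,C_X]+C_bC_X
\end{equation}
with $a=\nabla W$ and $b=[e,W]$. Conversely, suppose that \eqref{ab} holds for some endomorphism $a$ and vector field $b$. Applying it to $e$ gives $\nabla W=a+C_{b-ae}$, so $W$ is a weak eventual identity. The form \eqref{ab} is preserved by the three operations, by the Leibniz rule. Formula \eqref{WE} follows by induction from
$$[W,X\circ Y]=[W,X]\circ Y+X\circ[W,Y]+[e,W]\circ X\circ Y.$$
Taking $W=e$, then $W=E$, then $W=E^i$ gives the last claim.
\end{proof}

Connections dual to an eventual identity were studied by David and Strachan, and \cite[Theorem 28]{DS2} gives a flatness criterion for the whole dual family. We need the following form, which is linear in $W$. For semisimple products it is the criterion of \cite[Section 5.1]{AL}.

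\begin{prop}\label{dual}
Let $W$ be an eventual identity. The only torsionless connection which is almost hydrodynamically equivalent to $\nabla$ and makes $W$ parallel is
$$\nabla^W_XY=\nabla_XY-\nabla_{W^{-1}\circ X\circ Y}W .$$
It is compatible with the product $W^{-1}\circ X\circ Y$. It is flat if and only if $(\Lie_W\nabla)^\flat=0$.
\end{prop}
\begin{proof}
The connection $\nabla+T$ is almost hydrodynamically equivalent to $\nabla$ when $T(X,Z\circ Y)=T(Y,Z\circ X)$ for all $X,Y,Z$. This means $T^\flat=0$. The condition on $W$ then determines $T$.

Put $a=\nabla W$ and $C^*_X=C_W^{-1}C_X$, so that $\nabla^W_X=\nabla_X-aC_X^*$. For parallel $X,Y$, equation \eqref{ab} and the identity $\nabla_XC_Y=\nabla_YC_X$ give
$$\nabla_XC_Y^*-\nabla_YC_X^*=C_X^*aC_Y^*-C_Y^*aC_X^* .$$
The right side equals $[aC_X^*,C_Y^*]-[aC_Y^*,C_X^*]$. Hence $\nabla^W_XC_Y^*=\nabla^W_YC_X^*$, which is the compatibility. By the same identity the curvature is
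$$-\nabla_X(aC_Y^*)+\nabla_Y(aC_X^*)+[aC_X^*,aC_Y^*]=(\nabla_Ya)C_X^*-(\nabla_Xa)C_Y^* .$$
It vanishes if and only if $(\nabla_Xa)C_Y$ is symmetric in $X,Y$. This is equivalent to $\nabla_Xa=(\nabla_ea)C_X$.
\end{proof}

\subsection{The number of compatible flat structures}
Let $S$ be the set of integers $l$ for which $\nabla^{(l)}=\nabla^{E^l}$ is flat, and let $R=(z-L)^{-1}$. If $f$ is holomorphic near the spectrum of $L_p$, then $f(E)=\frac1{2\pi i}\oint f(z)Re\,dz$ is a weak eventual identity near $p$, by Lemma \ref{weak}.

\begin{thm}\label{four}
The set $S$ is one of $\{0\}$, $\{0,1\}$, $\{0,1,2\}$, $\Z$. In the last case $\nabla^{f(E)}$ is flat whenever $f(E)$ is invertible. In particular every $4$-flat $F$-manifold is infinitely flat.
\end{thm}
\begin{proof}
The Lie derivative along a weak eventual identity preserves the space of tensors of the form $A(X\circ Y)$. Moreover
$$\Lie_{[W,W']}\nabla=\Lie_W\Lie_{W'}\nabla-\Lie_{W'}\Lie_W\nabla .$$
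By Proposition \ref{dual} and Lemma \ref{weak}, if $i\ne j$ belong to $S$, then so does $i+j-1$. Since $0\in S$, every non-zero $l\in S$ has $l-1\in S$. If $S$ contains some $l\geq3$, then it contains $2$ and $3$, and hence all $l\ge0$. If it contains some $l_0<0$, then it contains all $l\le l_0$. If neither happens, $S$ is one of the three finite sets.

At a point $p$, the tensor $\Lie_{Re}\nabla$ is rational in $z$, with poles only at the eigenvalues of $L_p$. So the value of $(\Lie_{f(E)}\nabla)^\flat$ at $p$ depends linearly on a finite jet of $f$ at these eigenvalues, which are non-zero. Every such jet is the jet of a polynomial. It is also the jet of a linear combination of the $z^l$ with $l\le l_0$. In both infinite cases we conclude that $(\Lie_{f(E)}\nabla)^\flat=0$ for all $f$.
\end{proof}

Since $\nabla_eE=e$, the symmetric tensor $\Lie_E\nabla$ vanishes on $e$. Proposition \ref{dual} therefore recovers the known fact \cite{AL17,KoMS} that $M$ is bi-flat if and only if $\nabla\mu=0$. From now on $M$ is bi-flat. Then $\Lie_e\mu=\Lie_E\mu=0$, and $[e,K_1]=[e,K_2]=0$.

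\begin{thm}\label{crit}
A bi-flat $F$-manifold is tri-flat if and only if $\Lie_{K_1}c=0$. It is infinitely flat if and only if $\Lie_{K_1}c=\Lie_{K_2}c=0$.
\end{thm}
\begin{proof}
Put $W=R\mu Re$, $P=R\mu R\mu R-R^2\mu R$ and $\Sigma=R^2\mu R+R\mu R^2$. From \eqref{euler} and $\nabla\mu=0$ we get
\begin{align*}
\nabla_XR&=[R\mu R,C_X]+R^2C_X,\\
\nabla_XR^2&=[\Sigma,C_X]+2R^3C_X,\\
\nabla_X(R\mu R)&=[P,C_X]+\Sigma C_X .
\end{align*}
Applying the first and third equations to $e$ gives
$$\nabla(Re)=R\mu R+R^2-C_W,\qquad \nabla W=P+\Sigma-C_{Pe}.$$
Consequently
$$\nabla_X\nabla(Re)=[\nabla W,C_X]-\nabla_XC_W+(\Sigma+2R^3)C_X .$$
By \eqref{liec}, this implies $(\Lie_{Re}\nabla)^\flat=-(\Lie_Wc)^\flat$. Now expand at $z=\infty$. For $l\ge1$ we find that $l\in S$ if and only if
$$W_l=\sum_{i+j=l-1}E^i\circ\mu E^j$$
is a weak eventual identity. We have $W_2=K_1+2E$ and $W_3=K_2+3E\circ K_1+3E^2$. The claim follows from Lemma \ref{weak}, Theorem \ref{four} and $[e,K_1]=[e,K_2]=0$.
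\end{proof}

\section{Tri-flat $F$-manifolds}
\subsection{Reduction to a matrix equation}
Regular bi-flat germs are described by linear algebra at one point. Under non-resonance and genericity assumptions this is proved in \cite[Section 3]{KM}; see also \cite{DH,DH2}. The Appendix gives a short proof without these assumptions.

\begin{prop}\label{init}
Let $L_0,\mu_0$ be endomorphisms of a vector space $V$, with $L_0$ invertible. Let $e_0$ be a cyclic vector for $L_0$ such that $\mu_0e_0=e_0$. There is a germ $(M,p)$ of regular bi-flat $F$-manifold, unique up to isomorphism, such that $(T_pM,L,\mu,e)\cong(V,L_0,\mu_0,e_0)$.
\end{prop}

Put $Q=C_{K_1}$. On a regular manifold, $Q$ is the unique polynomial in $L$ with $Qe=(\mu-1)Le$, so it is determined by the data in Proposition \ref{init}.

\begin{thm}\label{tri}
Let $M$ be a bi-flat $F$-manifold.
\begin{enumerate}
\item If $M$ is tri-flat, then $Q$ is nilpotent and
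\begin{equation}\label{trieq}
[\mu^2-\mu,L]=Q+[\mu,Q].
\end{equation}
\item If $M$ is regular and \eqref{trieq} holds at one point, then $M$ is tri-flat.
\item If $M$ is semisimple, then it is tri-flat if and only if $\nabla_EE=E$. Equivalently, $\mu^2=\mu$ and $\mu E=E$ at one point.
\end{enumerate}
\end{thm}
\begin{proof}
Write $K=K_1$. The endomorphism $\nabla K=\mu^2-\mu$ is parallel. Hence $\Lie_K$ commutes with $\nabla$ and annihilates $e$, $E$ and $\mu$. By \eqref{euler},
$$Z:=\Lie_KL=\nabla_KL-[\nabla K,L]=Q+[\mu,Q]-[\mu^2-\mu,L].$$
If $\Lie_Kc=0$, then $Z=0$. Multiplying \eqref{trieq} by $Q^j$ and taking traces gives $\tr\,Q^{j+1}=0$ for all $j\ge0$. This proves the first statement.

For the second, put $T_X=(\Lie_Kc)(X,\cdot)$ and $Z_j=\Lie_K(L^j)=\sum_{a+b=j-1}L^aZL^b$. Since $L^j=C_{E^j}$ and $[K,E^j]=Z_je$, we have $T_{E^j}=Z_j-C_{Z_je}$. By regularity, $T$ is therefore a linear function of $Z$. Applying $\Lie_K$ to \eqref{euler} gives
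$$\nabla_XZ=T_X+[\mu,T_X].$$
This is a homogeneous linear system for $Z$. If $Z$ vanishes at one point, then $Z$ and $T$ vanish everywhere, and Theorem \ref{crit} applies.

In the semisimple case a nilpotent $Q$ is zero, so tri-flatness is equivalent to $K=0$. As $\nabla K$ is parallel, $K$ vanishes identically once $K$ and $\nabla K$ vanish at one point.
\end{proof}

The equation $\mu^2=\mu$ is analogous to Romano's condition on the grading operator of a tri-Hamiltonian Frobenius manifold \cite{Ro}. The tri-flat structures written in \cite[Sections 7.2 and 9.1]{AL} have $K_1=0$. The models of Section 4 show that $K_1$ need not vanish when the product is not semisimple.

\subsection{The semisimple case}
\begin{cor}\label{ss}
Let $n\ge2$. The semisimple tri-flat germs whose base point has given distinct non-zero canonical coordinates $u^1,\dots,u^n$ correspond bijectively to the $n\times n$ idempotent matrices which fix $(1,\dots,1)$ and $(u^1,\dots,u^n)$. They form $n-1$ connected families, indexed by the rank $r=2,\dots,n$, of dimension $2(r-1)(n-r)$.
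\end{cor}
\begin{proof}
The bijection follows from Proposition \ref{init} and Theorem \ref{tri}. The image is an $r$-plane containing a given $2$-plane, which accounts for $(r-2)(n-r)$ parameters. The kernel is a complement, which accounts for $r(n-r)$ more.
\end{proof}

\begin{rmk}\rm
In canonical coordinates $\mu^i_j=(u^i-u^j)\Gamma^i_{ij}$ for $i\ne j$. A semisimple bi-flat structure is therefore tri-flat exactly when
$$\sum_{j\ne i}(u^i-u^j)^2\,\Gamma^i_{ij}=0\qquad\text{for all }i.$$
Rank $n$ gives the trivial connection. In dimension four there remain two families, of ranks two and three, each with four parameters. This completes the classification begun in \cite[Section 7.3]{AL}.
\end{rmk}

\section{Infinitely flat $F$-manifolds in the regular case}
\subsection{The models}
Let $A_m=\C[x]/(x^m)$. We compute with power series representing its elements.

\begin{defi}\label{adm}
A pair $(k,h)$ of elements of $A_m$ is admissible if
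\begin{align*}
&k^3=0,\qquad h=-2k^2+6k^2k' &&\text{when } m\ne3,\\
&k=\frac{a(a+1)}{a+2}\,x+bx^2,\qquad h=-\frac{a^2}{a+2}\,x^2,\qquad a\ne-2 &&\text{when } m=3 .
\end{align*}
\end{defi}
For every $m$ the admissible pairs depend on $m-\lceil m/3\rceil=\lfloor2m/3\rfloor$ parameters.

\begin{lemma}\label{alg}
A pair $(k,h)$ is admissible if and only if $k\in(x)$, $h\in(x^2)$ and the three elements
$$\mathsf A=h+2k^2+kh'+hk'+\tfrac12hh'',\qquad \mathsf B=2kh+hh',\qquad h^2$$
vanish in $A_m$.
\end{lemma}
\begin{proof}
For $k\in(x)$ and $h\in(x^2)$ these elements do not depend on the representatives. The case $m\le2$ is immediate. Let $m\geq3$, and write $k=k_1x+\cdots$ and $h=h_2x^2+\cdots$. The coefficient of $x^2$ in $\mathsf A$ is
\begin{equation}\label{conic}
h_2+(2k_1+h_2)(k_1+h_2).
\end{equation}
For $m=3$ its vanishing is the only condition. Setting $a=2k_1+h_2$ gives the parametrization in Definition \ref{adm}.

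Let $m\ge4$ and suppose that the equations hold. The coefficient of $x^3$ in $\mathsf B$ is $2h_2(k_1+h_2)$. Together with \eqref{conic}, this forces $k_1=h_2=0$. The last three terms of $\mathsf A$ are then divisible by $xh$, so we may take $h=-2k^2(1+O(x))$. If $k=0$ we are done. Otherwise let $r\ge2$ be the order of $k$. Then $\mathsf B=-4k^3(1+O(x))$, so $k^3=0$ and $3r\ge m$. It follows that $hh''=0$ and $kh'+hk'=-6k^2k'$ in $A_m$. Thus $\mathsf A=0$ becomes $h=-2k^2+6k^2k'$. Conversely, for an admissible pair we have $r\geq2$ and $3r\ge m$, and the same estimates show that the three elements vanish.
\end{proof}

For an admissible pair, let $M_m(k,h)$ be the open set of those $u\in A_m$ with $u(0)\ne0$ and $u'(0)\ne0$. Its tangent spaces are copies of $A_m$. We give them the product of $A_m$ and put $e=1$ and $E=u$. The coefficients of $u$ are the coordinates of David and Hertling. Let $D$ be the trivial connection, and define $\nabla=D+\Gamma$ by
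\begin{equation}\label{model}
\Gamma(X,Y)=\frac{k\,X'Y'}{u'}+\frac{h\,u'}{2}\left(\frac{X'Y'}{(u')^2}\right)'.
\end{equation}
This is well defined in $A_m$ because $k\in(x)$ and $h\in(x^2)$. For $m=1$ we mean $u\neq0$ and $\Gamma=0$. For $m=3$ we recover the family of \cite[Section 9.2]{AL}.

\begin{prop}\label{exist}
$M_m(k,h)$ is a regular, infinitely flat $F$-manifold. At the point $u=u_0+x$ we have $L=u_0+x$ and $\mu=1+k\d_x+\frac12h\d_x^2$.
\end{prop}
\begin{proof}
Let $m\ge2$. Denote by a dot the derivative with respect to the parameter $\hat x=u(x)-u(0)$, so that $\dot X=X'/u'$. Put $\hat k=ku'$ and $\hat h=h(u')^2$. Then
$$\Gamma(X,Y)=\hat k\dot X\dot Y+\tfrac12\hat h(\dot X\dot Y)^{\textstyle\cdot}.$$
As series in $\hat x$, the pair $(\hat k,\hat h)$ is again admissible. For $m\ne3$ this follows from $\hat k^2\dot{\hat k}=k^2k'(u')^2+k^3u'u''$. For $m=3$ it follows because the coefficients $k_1,h_2$ are unchanged.

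Clearly $\nabla$ is torsionless, $\nabla e=0$, and $E$ is an Euler vector field. Also $(\nabla_Xc)(Y,Z)=\hat h\dot X\dot Y\dot Z$ is symmetric.

We compute the curvature $\mathcal R$ on constant fields $X,Y,Z$. Put $\omega=\dot X\ddot Y-\dot Y\ddot X$ and $s=\dot Z$. Using $D_Xu'=\dot Xu'$, we find
\begin{align*}
D_X\Gamma(Y,Z)-D_Y\Gamma(X,Z)&=\tfrac12\hat h\,\omega s,\\
\Gamma(X,\Gamma(Y,Z))-\Gamma(Y,\Gamma(X,Z))&=\hat k\Theta+\tfrac12\hat h\dot\Theta,
\end{align*}
where $\Theta=(\hat k+\frac12\dot{\hat h})\omega s+\frac12\hat h(\dot\omega s+2\omega\dot s)$. Adding the two lines gives
$$\mathcal R(X,Y)Z=\tfrac12\hat{\mathsf A}\,\omega s+\tfrac14\hat{\mathsf B}\,(2\dot\omega s+3\omega\dot s)+\tfrac14\hat h^2(\ddot\omega s+3\dot\omega\dot s+2\omega\ddot s).$$
Here $\hat{\mathsf A},\hat{\mathsf B}$ are the expressions of Lemma \ref{alg} for $(\hat k,\hat h)$ in the variable $\hat x$. So $\nabla$ is flat.

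Since $\Gamma$ is homogeneous of degree $-1$ in $u$, we have $\Lie_E\nabla=0$, and the manifold is bi-flat. Moreover $\mu X=X+\hat k\dot X+\frac12\hat h\ddot X$, so $K_1=ku'$ and $K_2=h(u')^2$. The maps $X\mapsto D_XK_1=kX'$ and $X\mapsto D_XK_2=2hu'X'$ are derivations of $A_m$. This says that $\Lie_{K_1}c=\Lie_{K_2}c=0$, and Theorem \ref{crit} concludes the proof.
\end{proof}

\subsection{Classification}
The main step is that four flat structures force $\mu$ to act on functions of $E$ as a differential operator of order two. No regularity is needed for this.

\begin{lemma}\label{order2}
On a $4$-flat $F$-manifold, every polynomial $f$ satisfies
$$\mu f(E)=f(E)+K_1\circ f'(E)+\tfrac12K_2\circ f''(E).$$
\end{lemma}
\begin{proof}
Equation \eqref{euler} gives $\nabla E^2=\mu L+L\mu-Q$. Hence, by \eqref{trieq},
$$\Lie_{E^2}\mu=[\mu,\nabla E^2]=[\mu^2,L]-[\mu,Q]=[\mu,L]+Q .$$
Put $V_j=\mu E^j$. The formula holds for $V_0,V_1,V_2$ by \eqref{K}. Suppose it holds up to $V_j$, with $j\ge2$. Then $V_j$ is a polynomial in $E,K_1,K_2$, so it is a weak eventual identity. We also have $[e,V_j]=jV_{j-1}$ and $[E,V_j]=(j-1)V_j$. We compute $[E^2,V_j]$ first from \eqref{WE} and then from the formula for $\Lie_{E^2}\mu$:
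$$2(j-1)E\circ V_j-jE^2\circ V_{j-1}=(j-1)V_{j+1}-E\circ V_j+K_1\circ E^j .$$
This recursion determines $V_{j+1}$. Substitution shows that it is solved by $V_j=E^j+jK_1\circ E^{j-1}+\binom j2K_2\circ E^{j-2}$.
\end{proof}

\begin{thm}\label{class}
Let $(M,p)$ be a germ of regular $4$-flat $F$-manifold. Suppose that $L_p$ has eigenvalues $u_1,\dots,u_r$, with Jordan blocks of sizes $m_1,\dots,m_r$. Then there are unique admissible pairs $(k_\alpha,h_\alpha)$ such that
$$(M,p)\cong\prod_{\alpha=1}^r\big(M_{m_\alpha}(k_\alpha,h_\alpha),\,u_\alpha+x\big).$$
Conversely, every such product with distinct non-zero $u_\alpha$ is regular and infinitely flat. For given $L_p$, these germs therefore depend on exactly $\sum_\alpha\lfloor2m_\alpha/3\rfloor$ parameters.
\end{thm}
\begin{proof}
The map $f\mapsto f(E)_p$ identifies $T_pM$ with $\bigoplus_\alpha A_{m_\alpha}$, where $x=z-u_\alpha$ in the summand $\alpha$. The jets of a polynomial at distinct points can be prescribed independently. Lemma \ref{order2} therefore shows that $\mu$ preserves each summand. On a summand $A_m$ it acts as $1+\nu$, with
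$$\nu=k\d_x+\tfrac12h\d_x^2,$$
where $k$ and $h$ are the components of $K_1$ and $K_2$.

Since $Q$ is nilpotent, $k\in(x)$. The operator $\nu$ must send multiples of $x^m$ to zero in $A_m$. Applying it to $x^m$, or to $x^2$ if $m=1$, gives $h\in(x^2)$. Next,
$$\nu^2+\nu=\big(k+kk'+\tfrac12hk''\big)\d_x+\tfrac12(\mathsf A+hk')\d_x^2+\tfrac12\mathsf B\,\d_x^3+\tfrac14h^2\d_x^4 .$$
Equation \eqref{trieq} therefore reads
$$0=[\nu^2+\nu,x]-k-[\nu,k]=\mathsf A\,\d_x+\tfrac32\mathsf B\,\d_x^2+h^2\d_x^3 .$$
Applying this to $x,x^2,x^3$ gives $\mathsf A=\mathsf B=h^2=0$. By Lemma \ref{alg}, the pair $(k,h)$ is admissible.

By Proposition \ref{exist}, the product of the corresponding models has the same $(L,\mu,e)$ at its base point as $M$. The two germs are isomorphic by Proposition \ref{init}. The pairs are unique because they are the components of $K_1$ and $K_2$ at $p$. The converse follows from Proposition \ref{exist}.
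\end{proof}

When all $m_\alpha=1$, the only germ is the trivial one, with $\Gamma=0$ in canonical coordinates. Every other Jordan type carries a family of positive dimension.

\section{Non-regular bi-flat $F$-manifolds in dimension three}
Three-dimensional $F$-manifolds without a connection are studied in \cite{BH}. Here we determine the bi-flat ones which are nowhere regular. In (A), (B) and (C) below, $t^1,t^2,t^3$ are flat coordinates and $e=\d_1$.

\begin{thm}\label{nonreg}
Let $M$ be a nowhere regular bi-flat $F$-manifold of dimension three. Near each point of a dense open set it has one of the following forms, and all these forms occur.
\begin{itemize}
\item[(A)] $\d_i\circ\d_j=0$ for $i,j\ge2$, and $E=t^1\d_1+\bar E$, where $\bar E$ is an affine vector field in $t^2,t^3$.
\item[(B)] $E=\sum t^i\d_i$ and $\d_i\circ\d_j=\d_i\d_j(uE-\frac12u^2e)$. Here $u=t^1+v(t^2,t^3)$, and $v$ is any non-linear function which is homogeneous of degree one.
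\item[(C)] $E=t^1\d_1-t^3\d_3$, $\d_2\circ\d_2=f(t^2)\d_3$ and $\d_2\circ\d_3=\d_3\circ\d_3=0$, where $f$ is any non-zero function.
\item[(D)] In coordinates $u^1,u^2,u^3$ we have $e=\d_1+\d_3$ and $E=u^1\d_1+u^3\d_3$. The non-zero products are $\d_1\circ\d_1=\d_1$, $\d_1\circ\d_2=\d_2$ and $\d_3\circ\d_3=\d_3$. With $w=u^1-u^3$ and $y=u^2$, the connection is given by $\nabla e=0$, $\nabla_{\d_2}\d_2=0$ and
\begin{equation}\label{D}
\nabla_{\d_2}\d_3=\frac\alpha w\d_2+F\d_3,\qquad
\nabla_{\d_1}\d_3=\frac\alpha w\d_1+\frac G{w^2}\d_2+\frac\beta w\d_3 .
\end{equation}
Here $\alpha,\beta,\gamma$ are constants. Either $F=0$ and $G=\gamma-\alpha(1+\beta)y$, or $\alpha=0$, $F=1/y$ and $G=\gamma y$.
\end{itemize}
Types (A) and (B) are infinitely flat. Type (C) is not tri-flat. Type (D) is tri-flat if and only if $\alpha=\beta=0$, and infinitely flat if and only if in addition $\gamma=0$.
\end{thm}
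\begin{proof}
On a dense open set the isomorphism class of the tangent algebra is locally constant. It cannot be $\C^3$, because the eigenvalues of $L$ would then be local coordinates, and $M$ would be generically regular. Two cases remain.

\medskip\noindent\emph{The tangent algebra is local.}
Let $u=\frac13\tr L$. By \eqref{euler}, $du(X)=\frac13\tr\,C_X$. So the maximal ideal is $\fm=\ker du$, and $E(u)=u$. In flat coordinates $u=t^1+v(t^2,t^3)$. Put $\eta=E-ue\in\fm$. Its projection to the $(t^2,t^3)$-plane is an affine vector field $\bar E$. Let $\bar\mu$ be the linear part of $\bar E$, and put
$$\tau=\tr\,\bar\mu,\qquad \Omega=dt^2\wedge dt^3,\qquad \vartheta_j=\iota_{\bar\mu^j\bar E}\,\Omega,\qquad \vartheta=\vartheta_0 .$$

If $\eta\equiv0$, then $\Lie_{ue}c=c$ gives $\fm^2=0$. If $\fm^2\ne0$, non-regularity means that $\eta\in\fm^2$, so $\eta$ generically spans $\fm^2$. In either case
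\begin{equation}\label{loc}
X\circ Y=\rho\,\vartheta(X)\vartheta(Y)\,\eta+X(u)Y+Y(u)X-X(u)Y(u)e
\end{equation}
for a function $\rho(t^2,t^3)$, with $\rho=0$ when $\fm^2=0$. We have $[E,\eta]=0$ and $\Lie_E\vartheta=\tau\vartheta$. The Euler condition then gives $\bar E(\rho)=(1-2\tau)\rho$, so $\dv(\rho\bar E)=(1-\tau)\rho$.

Let $Y,Z$ be constant fields in the plane. The vector valued form $X\mapsto X\circ Y$ is closed. Projecting it to the plane and pairing it with $\Omega(\cdot,Z)$, we obtain the closed form
$$\rho\,\vartheta(Y)\vartheta(Z)\,\vartheta+\Omega(Y,Z)\,dv-Y(v)\,\iota_Z\Omega .$$
Hence $YZ(v)=\dv\big(\rho\,\vartheta(Y)\vartheta(Z)\bar E\big)$, that is,
\begin{equation}\label{hess}
{\rm Hess}\,v=\rho\,\big[(1-\tau)\vartheta\otimes\vartheta+\vartheta\otimes\vartheta_1+\vartheta_1\otimes\vartheta\big].
\end{equation}
If $\rho=0$, then $u$ is a flat coordinate and we obtain (A).

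Let $\rho\ne0$. The form ${\rm Hess}\,v(Y,\cdot)$ is closed for every constant $Y$, which gives
\begin{equation}\label{codazzi}
\rho\,\big[(1-\tau)^2\vartheta+2(1-\tau)\vartheta_1+2\vartheta_2\big]+\dv(\rho\,\bar\mu\bar E)\,\vartheta=0 .
\end{equation}
By the Cayley--Hamilton theorem, $\vartheta_2=\tau\vartheta_1-(\det\bar\mu)\vartheta$. So \eqref{codazzi} implies that $2\rho\vartheta_1$ is a multiple of $\vartheta$. Thus $\bar\mu\bar E=\lambda\bar E$ for an eigenvalue $\lambda$ of $\bar\mu$. Let $\lambda'=\tau-\lambda$ be the other eigenvalue. Equations \eqref{hess} and \eqref{codazzi} become
$${\rm Hess}\,v=(1+\lambda-\lambda')\rho\,\vartheta\otimes\vartheta,\qquad (1-\lambda')(1+\lambda-\lambda')=0 .$$
Differentiating $\bar\mu\bar E=\lambda\bar E$ gives $\bar\mu^2=\lambda\bar\mu$, so $\lambda'$ equals $\lambda$ or $0$.

If $\lambda'=\lambda$, then $\bar\mu=1$. After a translation, $\bar E$ is radial and $v$ is homogeneous of degree one, and \eqref{loc} becomes (B). If $\lambda'=0$, then $\lambda=-1$ and $v$ is affine. We may take $u=t^1$ and $\bar E=-t^3\d_3$, and the equation for $\rho$ gives (C).

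Conversely, the products in (A), (B), (C) have the form \eqref{loc}, so they are associative. The symmetry of $\nabla c$ and the Euler condition are immediate. In (B) we have $\mu=1$, so $K_1=K_2=0$. In (A) we have $K_2=0$, and $K_1=\bar\mu\bar E-\bar E$ preserves the product. In (C), $K_1=2t^3\d_3$ does not preserve the product.

\medskip\noindent\emph{The tangent algebra is $A_2\oplus\C$.}
We use Hertling's decomposition theorem and his classification in dimension two \cite[Theorems 2.11 and 4.7]{H}. They give coordinates in which the product is as in (D) and $E=u^1\d_1+g(u^2)\d_2+u^3\d_3$. Non-regularity forces $g=0$.

Since $\nabla e=0$, the connection is determined by $\nabla_{\d_2}\d_2$, $\nabla_{\d_2}\d_3$ and $\nabla_{\d_1}\d_3$. The symmetry of $\nabla c$ amounts to $\Gamma^3_{22}=\Gamma^1_{23}=0$ and $\Gamma^2_{23}=\Gamma^1_{13}$. The conditions $\Lie_e\nabla=\Lie_E\nabla=0$ then give \eqref{D}, with $\alpha,\beta,F,G$ functions of $y$, together with
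$$\nabla_{\d_2}\d_2=wH(y)\d_1+H_1(y)\d_2 .$$
A change of the coordinate $y$ removes $H_1$. The curvature vanishes whenever one argument is $e$. Its remaining components are
\begin{align*}
\mathcal R(\d_2,\d_3)\d_2&=H\d_1+\frac{\alpha'+\alpha F-HG}{w}\d_2+(F'+F^2-H\beta)\d_3,\\
-\mathcal R(\d_2,\d_3)\d_3&=\frac{\alpha'-\alpha F+HG}{w}\d_1+\frac{G'-FG+\alpha(1+\beta)}{w^2}\d_2+\frac{\beta'}{w}\d_3 .
\end{align*}
Flatness is therefore equivalent to
$$H=\alpha'=\beta'=\alpha F=0,\qquad F'=-F^2,\qquad G'=FG-\alpha(1+\beta).$$
Up to a translation of $y$, the solutions are those listed in (D).

A vector field preserves this product if and only if it is the sum of a constant field and a field $\phi(y)\d_2$. We find $K_1=-(\alpha w\,\d_1+G\d_2+\beta w\,\d_3)$, and $K_2=wG\d_2$ when $\alpha=\beta=0$. The last assertion follows from Theorem \ref{crit}.
\end{proof}

Thus the non-regular structures in dimension three are given by closed formulas. The only Painlev\'e equations which govern bi-flat structures in this dimension are the three found in \cite{AL}.

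\begin{rmk}\label{sharp}\rm
Both conclusions of Theorem \ref{class} need regularity. Type (D) with $F=1/y$ and $\alpha=\beta=\gamma=0$ is infinitely flat. It does not split along the eigenvalues of $L$, because $\mu\d_2=-(w/y)\d_3$. Formula (B) defines an infinitely flat structure in every dimension $n\ge3$, for any $v(t^2,\dots,t^n)$ homogeneous of degree one. Indeed $X\circ Y={\rm Hess}\,v(X,Y)\,\eta$ on $\fm$, and ${\rm Hess}\,v(\eta,\cdot)=0$, so the product is associative; and $\mu=1$. Non-regular infinitely flat structures therefore depend on arbitrary functions.
\end{rmk}

\section{Regular bi-flat $F$-manifolds and Painlev\'e I}
We pass from $(L,\mu)$ to a $2\times2$ linear system, as in \cite{Ha,KM}. The new point is that the linear system for P$_I$ can be replaced by a gauge equivalent one with a pole of higher order, and that the resulting operator $L$ is regular.

\subsection{The linear system}
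Let $M$ be a regular bi-flat $F$-manifold of dimension seven. Assume that at a point $p$:
\begin{itemize}
\item[(a)] $L=u+N$, with $u$ scalar and $N$ nilpotent;
\item[(b)] $\mu$ is the sum of a scalar and an operator $P$ of rank two with $P^2=\lambda P$, $\lambda\ne0$;
\item[(c)] $\tr(PN^j)=0$ for all $j\ge1$.
\end{itemize}
Condition (a) persists near $p$, because the Jordan type of a regular $F$-manifold is locally constant \cite{DH}. Condition (b) persists because $\mu$ is parallel. In a flat frame write $P=\iota\pi$, with constant maps $\iota:\C^2\to\C^7$ and $\pi:\C^7\to\C^2$ such that $\pi\iota=\lambda$. The operator $N_X=C_X-X(u)$ is a polynomial in $N$ without constant term, and $X(N)=N_X+[P,N_X]$.

Put $\mathcal G=(1-xN)^{-1}$ and define the polynomial matrices
$$A(x)=-\pi N\mathcal G\iota,\qquad B_X(x)=-x\,\pi N_X\mathcal G\iota .$$
We have $\pi\mathcal G\iota=\lambda-xA$, $\d_x(x\mathcal G)=\mathcal G^2$ and $X(\mathcal G)=x\mathcal G(N_X+[P,N_X])\mathcal G$. These give
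\begin{equation}\label{lax}
X(A)=\d_xB_X+[B_X,A].
\end{equation}
The trace of \eqref{lax} is a homogeneous linear system for the functions $\tr(PN^j)$, $j\ge1$. So (c) also persists, and $A$ and $B_X$ are traceless.

The expression $\det(1-sx\,\pi\mathcal G\iota)=\det(1-xN-sxP)$ has degree at most seven in $x$. Its coefficient of $s^2$ is $\lambda^2x^2+x^4\det A$. Therefore
\begin{equation}\label{deg}
\tr A=0,\qquad \deg A\le5,\qquad \deg\det A\le3 .
\end{equation}

\subsection{Reduction to the Lax pair of P$_I$}
The Lax pair of Jimbo and Miwa \cite{JM} is
$$A_I=\begin{pmatrix}-z&x^2+yx+y^2+t/2\\4(x-y)&z\end{pmatrix},\qquad
B_I=\begin{pmatrix}0&x/2+y\\2&0\end{pmatrix}.$$
The equation $dA_I/dt=\d_xB_I+[B_I,A_I]$ is equivalent to $dy/dt=z$, $dz/dt=6y^2+t$.

Let $A=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ be a matrix of degree five satisfying \eqref{deg}. Its leading coefficient is nilpotent, and a constant conjugation makes it lower triangular. Then $\deg c=5$, $\deg a\le4$ and $\deg b\le3$. We apply gauge transformations $A\mapsto gAg^{-1}+(\d_xg)g^{-1}$, where $g$ is unipotent triangular with off-diagonal entry $\gamma$ of degree one. A lower triangular $g$ replaces $a$ by $a-\gamma b$, fixes $b$, and adds $\gamma'b$ to $a^2+bc$. An upper triangular $g$ replaces $a$ by $a+\gamma c$, fixes $c$, and adds $\gamma'c$ to $a^2+bc$.
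\begin{enumerate}
\item If $\deg b=3$, then $\deg a=4$. A lower transformation replaces $a$ by its remainder modulo $b$.
\item If this remainder has degree two, the new $c$ has degree one. An upper transformation then makes $a$ constant, and the new $b$ has degree at most two.
\item If this degree is two, an affine change of $x$ normalizes $a^2+bc$ to $4x^3+O(x)$. A diagonal conjugation then brings the system to the form $A_I$.
\end{enumerate}
Let $\mathcal F$ be the open set of matrices for which the three conditions hold; we call them \emph{generic}.

The steps are holomorphic and reversible, and the reverse steps can be applied to any $A_I$. So $\mathcal F$ is a manifold of dimension eleven, with local coordinates $t,y,z$ and eight further parameters. These are one for the initial conjugation, four for the two polynomials $\gamma$, and three for the last step. The functions $t,y,z$ are algebraic, with a choice of a fifth root in the last step. They are invariant under constant conjugation, since a constant lower triangular matrix is absorbed in the first $\gamma$ and in the diagonal conjugation.

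\begin{lemma}\label{rigid}
Let a tangent vector to $\mathcal F$ have the form $\delta A=\d_xB+[B,A]$, with $B$ a traceless polynomial matrix. Then $\delta y=z\,\delta t$ and $\delta z=(6y^2+t)\,\delta t$. If $\delta A=0$, then $B=0$.
\end{lemma}
\begin{proof}
Polynomial gauge transformations and affine changes of $x$ preserve the form of the equation, even when they depend on the point of $\mathcal F$. So we may assume that $A=A_I$. Subtracting $\delta t\,B_I$ from $B$, we may also assume that $\delta t=0$. It is enough to prove that $B=0$ in this situation.

Give $x$ weight $2$, the matrix unit $E_{21}$ weight $1$, the matrix unit $E_{12}$ weight $-1$, and diagonal matrices weight $0$. The top part of $A_I$ is $x\Lambda$, of weight $3$, where $\Lambda=xE_{12}+4E_{21}$. The matrix $\delta A_I$ has weight at most $1$.

Suppose that $B\ne0$. Its top part has weight at least $-1$, so it must commute with $\Lambda$. It is therefore $\kappa x^j\Lambda$ with $\kappa\ne0$ and $j\ge0$. Then $\tr(A_I\,\d_xB)$ has leading term $\kappa(8j+4)x^{j+1}$. On the other hand,
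$$\tr(A_I\,\d_xB)=\tr(A_I\,\delta A_I)=-\delta\det A_I .$$
This does not depend on $x$, because $-\det A_I=4x^3+2tx+{\rm const}$. We have a contradiction.
\end{proof}

\begin{thm}\label{PI}
Let $M$ be a regular bi-flat $F$-manifold of dimension seven which satisfies (a), (b), (c) at $p$, with $A$ generic. Near $p$ the functions $t,y,z$, which are algebraic in the entries of $L$ and $\mu$, satisfy
$$dt\ne0,\qquad dy=z\,dt,\qquad dz=(6y^2+t)\,dt .$$
Thus $y$ is a function of $t$ which solves P$_I$: $d^2y/dt^2=6y^2+t$. Every germ of solution of P$_I$ is obtained in this way.
\end{thm}
\begin{proof}
The last two equations follow from \eqref{lax} and Lemma \ref{rigid}.

We show that $dt\ne0$. Since $\deg A=5$, we have $\pi N^6\iota\ne0$, so $B_X\ne0$ whenever $N_X\ne0$. The $B_X$ thus form a space of dimension six, and they vanish at $x=0$. Together with the constant traceless matrices they span a space of dimension nine. By Lemma \ref{rigid}, the map $B\mapsto\d_xB+[B,A]$ embeds this space in $T_A\mathcal F$. If $dt$ vanished on $T_pM$, then $dt,dy,dz$ would all vanish on the image. This is impossible, because their common kernel has dimension eight.

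Finally, choose $A\in\mathcal F$ with prescribed values of $t,y,z$, and choose $\lambda\ne0$ and $u\ne0$. Put $\mathcal O=\C[[\zeta]]$ and
$$\mathcal A=\lambda\zeta^{-1}-\zeta^{-2}A(1/\zeta).$$
This matrix has a pole of order seven, and its determinant has a pole of order at most seven. Its Smith form over $\mathcal O$ is therefore ${\rm diag}(\zeta^{-7},d)$ with $d\in\mathcal O$. Hence
$$V=(\mathcal A\,\mathcal O^2+\mathcal O^2)/\mathcal O^2\cong\mathcal O/(\zeta^7).$$
Let $N$ be multiplication by $\zeta$ on $V$. Let $\iota\xi$ be the class of $\mathcal A\xi$ for $\xi\in\C^2$, and let $\pi$ be the residue at $\zeta=0$. Then $\pi N^j\iota={\rm res}\,\zeta^j\mathcal A$. So $\pi\iota=\lambda$, condition (c) holds, and $-\pi N\mathcal G\iota$ is the given matrix $A$.

The image of $\iota$ generates the cyclic module $V$, so it contains a cyclic vector $e$. Put $L=u+N$ and $\mu=1-\lambda+\iota\pi$. Then $\mu e=e$. Proposition \ref{init} gives a regular bi-flat germ whose solution of P$_I$ has the prescribed initial values.
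\end{proof}

Together with \cite{AL,KM}, this shows that each of the six Painlev\'e equations occurs on regular bi-flat $F$-manifolds. We do not prove that seven is the least possible dimension for P$_I$.

\section{Appendix}
We prove Proposition \ref{init}. For $\Phi\in{\rm End}\,V$ put
$$L(\Phi)=L_0+\Phi+[\mu_0,\Phi],$$
and consider the vector fields $\mathcal X_j(\Phi)=L(\Phi)^j$, $j\ge0$, on ${\rm End}\,V$. The derivative of $L^j$ along $\mathcal X_i$ is
$$jL^{i+j-1}+\sum_{a+b=j-1}\ \sum_{a'+b'=i-1}L^{a+a'}[\mu_0,L]L^{b+b'} .$$
The double sum is symmetric in $i$ and $j$, so $[\mathcal X_i,\mathcal X_j]=(j-i)\mathcal X_{i+j-1}$. Near $\Phi=0$ the vector $e_0$ is cyclic for $L$. Hence the $\mathcal X_j$ span an involutive distribution $\C[L]$ of rank $\dim V$. Let $M$ be its leaf through $0$.

The map $\Phi\mapsto\Phi e_0$ is a chart on $M$, and we declare it flat. Put $C_X=X(\Phi)\in\C[L]$. These operators commute and satisfy $C_Xe_0=X$. So $X\circ Y=C_XY$ is a commutative associative product with parallel unit $e_0$. The tensor $\nabla c$ is symmetric because $C=d\Phi$. The vector field
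$$E=Le_0=L_0e_0+\mu_0\Phi e_0$$
satisfies $C_E=L$, $\nabla E=\mu_0$ and \eqref{euler}. Thus $M$ is a regular bi-flat $F$-manifold with the prescribed data.

Conversely, take any germ with these data, and write $C=d\Phi$ in a flat frame, with $\Phi(p)=0$. Equation \eqref{euler} gives $L=L(\Phi)$. By regularity the $C_X$ span $\C[L]$. So $\Phi$ identifies the germ with the leaf above, together with all its structure. \hfill$\Box$

\end{document}
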